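\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\bt}{\overline{\theta}}
\newcommand{\bu}{\overline{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[A short proof of SQG ill-posedness in $W^{k,1}(\R^2)$]{A Short Proof of Strong Ill-Posedness for the Surface Quasi-Geostrophic Equations in $W^{k,1}(\R^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

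\begin{document}

\begin{abstract}
Cozzi, Harrison and Radke recently proved norm inflation and instantaneous blow-up for the surface quasi-geostrophic equations in $W^{k,1}(\R^2)$, $k\geq3$. We give a short proof of both results. The perturbation is a single wave train oscillating in one direction. The background solution mixes its profile with the conjugate function, and choosing the profile from the Fej\'er kernel gives the growth. The proof does not use the Bonami--Poornima theorem, many-packet dilution, or Lorentz spaces. It also shows that the solution can be kept outside $W^{k,1}(\R^2)$ at every positive time, and one further estimate extends norm inflation to $k=1,2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the Cauchy problem for the inviscid surface quasi-geostrophic equations,
\begin{equation}\label{SQG}\tag{$SQG$}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0 &\text{on }(0,T)\times\R^2,\\
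u=R^\perp\theta:=\nabla^\perp(-\Delta)^{-1/2}\theta,\\
\theta|_{t=0}=\theta_0.
\end{cases}
\end{equation}
For $k\geq3$ the $W^{k,1}$ norm of $\theta$ controls the Lipschitz norm of $u$. Nevertheless, Cozzi, Harrison and Radke \cite{CHR26} showed that \eqref{SQG} is strongly ill-posed in $W^{k,1}(\R^2)$ near every non-constant datum in $C_c^\infty(\R^2)$. We derive their results from a one-dimensional fact: the Fej\'er kernels are bounded in $L^1$ and their conjugate functions are not.

\subsection{Main Results}
The following statements contain Theorems 1.1 and 1.2 of \cite{CHR26}, respectively.

\begin{theorem}[$W^{k,1}$ Norm Inflation]\label{inflation}
Fix an integer $k\geq3$ and a smooth solution $\bt$ of \eqref{SQG} on $[0,\tau]$ whose datum $\bt_0\in C_c^\infty(\R^2)$ is not constant. Given $\eps,M>0$ and $\tau_0\in(0,\tau]$, there is $\theta_0\in C_c^\infty(\R^2)$ with $\supp\theta_0\subseteq\supp\bt_0$ and
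\begin{equation}\label{small}
\norm{\theta_0-\bt_0}{W^{k,1}}+\norm{\theta_0-\bt_0}{H^{5/2}}<\eps,
\end{equation}
whose solution $\theta$ is smooth on $[0,\tau]$ and satisfies
\begin{equation}\label{large}
\norm{\theta(t)-\bt(t)}{W^{k,1}}>M\qquad\text{for all }t\in[\tau_0,\tau].
\end{equation}
\end{theorem}

\begin{theorem}[Instantaneous $W^{k,1}$ Blow-Up]\label{blowup}
Fix an integer $k\geq3$, a datum $\bt_0\in C_c^\infty(B_L)$, and any $T>0$ such that its solution is smooth on $[0,T]$. Given $\eps>0$, there is $\theta_0\in W^{k,1}\cap H^{5/2}$, supported in $\overline{B_L}$ and with $\norm{\theta_0-\bt_0}{W^{k,1}}<\eps$, which has a solution $\theta\in C([0,T];H^{5/2})$ such that
\begin{equation}\label{leaves}
\theta(t)\notin W^{k,1}(\R^2)\qquad\text{for all }t\in(0,T].
\end{equation}
This solution is unique among weak solutions in $L^\infty([0,T];H^2)$.
\end{theorem}

\begin{remark}
By \eqref{leaves}, the essential supremum of $\norm{\theta(t)}{W^{k,1}}$ over $(0,T')$ is infinite for each $T'\in(0,T]$. This is the conclusion stated in \cite{CHR26}, for the solution that is bounded in the Sobolev--Lorentz space $W^{2,(2,1)}$. Since $W^{2,(2,1)}\subset H^2$, the uniqueness assertion identifies that solution with ours.
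\end{remark}

\begin{remark}
The cases $k=1,2$ are left open in \cite[Remark 1.1]{CHR26}. Appendix \ref{lowk} proves norm inflation for them. It is not used in the proofs of Theorems \ref{inflation} and \ref{blowup}.
\end{remark}

\subsection{Literature Review}
The local theory for \eqref{SQG} in $H^s$, $s>2$, goes back to Constantin, Majda and Tabak \cite{CMT94}; see also \cite{Cha03,Inc16}. Strong ill-posedness in $H^2$ was proved by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ22} and by Jeong and Kim \cite{JK24}, following the work of Bourgain and Li \cite{BL15} on the Euler equations.

In spaces based on $L^\infty$, ill-posedness can come from the unboundedness of singular integrals, a mechanism developed by Elgindi and Masmoudi \cite{EM20}. The construction closest to ours is the proof of ill-posedness in $C^k$, $k\geq2$, in \cite{CMZ22}. There a radial steady state is perturbed by $J$ harmonics of a high angular frequency $N$, with amplitude $N^{-k}$. The Hilbert transform in the angle produces growth of order $\log J$, while the solution is controlled in an auxiliary Sobolev space. Our perturbation is an $L^1$ counterpart of theirs. To place it on an arbitrary background we use standard geometric optics, as in \cite{FS05,Shv06}, and a version of the microlocal lemma of Isett and Vicol \cite{IV15}.

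In spaces based on $L^1$, Ban, Guo and Zhang \cite{BGZ26} proved ill-posedness for the planar Euler equations with velocity in $W^{3,1}$, and \cite{CHR26} adapts their method to \eqref{SQG}. Both papers obtain a growing packet from the theorem of Bonami and Poornima \cite{BP87}, which rests on Ornstein's non-inequality \cite{Orn62}. They then superpose many concentrated copies of the packet to weaken the nonlinearity, and estimate the interactions between the copies. To pass to blow-up, \cite{CHR26} also develops a local theory in $W^{2,(2,1)}$.

We keep two ideas from \cite{CHR26}. The growth is driven by the term $R^\perp w\cdot\nabla\bt$ in \eqref{perturbation} below, and $L^2$ stability carries lower bounds on the $W^{k,1}$ norm over to nearby data.

\subsection{Proof Strategy}
The difference $w=\theta-\bt$ solves
\begin{equation}\label{perturbation}
\cL w=-R^\perp w\cdot\nabla w,\qquad\text{where}\quad
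\cL w:=\partial_tw+\bu\cdot\nabla w+R^\perp w\cdot\nabla\bt
\end{equation}
and $\bu=R^\perp\bt$. We start from $w(0,x)=N^{-k}\chi(x)\re f(Nx_1)$, where $\chi$ is a fixed cutoff and $f$ is a trigonometric polynomial, and let $N\to\infty$. Two observations shorten the proof.

First, the symbol of $R^\perp$ is odd and homogeneous of degree zero. Along each background trajectory, all positive harmonics of $\re f$ are therefore multiplied by one factor $e^{-i\gamma}$, and all negative harmonics by $e^{i\gamma}$. These are the values at $\pm(1,0)$ of the multiplier found in \cite[Lemma 2.1]{CHR26}. Thus the profile is acted on by $\cos\gamma+\sin\gamma\,\mathcal H$, where $\mathcal H$ is the periodic Hilbert transform, and one direction of oscillation suffices. The multiplier for the Euler equations in \cite{BGZ26} is even, so this shortcut is not available there.

Second, because the wave train is not concentrated in space, it tends to zero in $H^{5/2}$ while its $W^{k,1}$ norm stays of fixed size. Classical stability then gives existence up to time $\tau$ and makes the nonlinear term negligible. The error has to be estimated only in $L^2$, since we detect the growth with a test function. Smallness in $H^{5/2}$ also lets us deduce blow-up from Baire's theorem within the classical local theory.

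Apart from textbook facts, the proof relies only on that local theory and on the Kato--Ponce commutator estimate. Both are stated in Appendix \ref{energy}.

\subsection{Notational Conventions}
We write $B_L$ for the open ball of radius $L$ centered at the origin, $\xi^\perp=(-\xi_2,\xi_1)$, and $\norm{g}{W^{k,1}}=\sum_{|\alpha|\leq k}\norm{\partial^\alpha g}{L^1}$. With $D=-i\nabla$ we have $R^\perp=m(D)$, where $m(\xi)=i\xi^\perp/|\xi|$. The mean of a $2\pi$-periodic function $h$ is $\avg{h}$. A solution is \emph{smooth} on $[0,\tau]$ if it lies in $C([0,\tau];H^s)$ for every $s$. Its velocity is then bounded, so if its datum has compact support, it stays supported in a fixed ball. Constants denoted by $C$ or implicit in $\cO(\cdot)$ may depend on $\bt$, $\tau$, $k$ and the periodic profiles, but never on the frequency or on $t\in[0,\tau]$.

\subsection{Organization of the Paper}
Theorem \ref{inflation} is proved in Section \ref{sec inflation} and Theorem \ref{blowup} in Section \ref{sec blowup}. Appendix \ref{energy} records the local theory and two routine stability estimates. Appendix \ref{lowk} treats $k=1,2$.

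\section{Proof of Theorem \ref{inflation}: Norm Inflation}\label{sec inflation}
Let $k$, $\bt$ and $\tau$ be as in Theorem \ref{inflation}.

\subsection{The Building Block}
Let $X_t$ be the flow of $\bu$. It preserves area, and each spatial derivative of positive order of $X_t$ or $X_t^{-1}$ is bounded on $[0,\tau]\times\R^2$. Define a phase $S$ by
\[
S(t,X_t(q))=q_1 .
\]
Differentiating in $q_1$ gives $\nabla S(t,X_t)\cdot\partial_1X_t=1$, so $C^{-1}\leq|\nabla S|\leq C$. Put $\nu=\nabla^\perp S/|\nabla S|$. Next define $\chi$, $\gamma$ and an amplitude $a$ by
\begin{equation}\label{amplitude}
\chi=\partial_2\bt_0,\qquad
\gamma(t,q)=\chi(q)\int_0^t\frac{ds}{|\nabla S(s,X_s(q))|},\qquad
a(t,X_t(q))=\chi(q)e^{-i\gamma(t,q)}.
\end{equation}
These functions are smooth and compactly supported. Also $\chi\not\equiv0$, because $\bt_0$ is non-zero and has compact support.

\begin{lemma}\label{phase lemma}
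The phase and the amplitude satisfy
\begin{equation}\label{transport}
(\partial_t+\bu\cdot\nabla)S=0,\qquad(\partial_t+\bu\cdot\nabla)a=-i(\nu\cdot\nabla\bt)\,a.
\end{equation}
Moreover, the continuous function $\mu(t)=\int_{\R^2}\chi(q)^2\sin^2\gamma(t,q)\,dq$ is positive on $(0,\tau]$.
\end{lemma}

\begin{proof}
The first equation follows from the definition of $S$. The quantity $\nabla^\perp S\cdot\nabla\bt$ is the Jacobian determinant of the map $(S,\bt)$. Since $(S,\bt)(t,X_t(q))=(q_1,\bt_0(q))$ and $\det\nabla X_t=1$, its value at $(t,X_t(q))$ is $\chi(q)$. Hence $(\nu\cdot\nabla\bt)(t,X_t(q))=\partial_t\gamma(t,q)$, which gives the second equation.

For $t>0$ the function $\gamma(t,\cdot)$ is continuous, compactly supported and not identically zero. So $0<|\gamma(t,q)|<\pi$ at some point $q$, and there $\chi\sin\gamma\neq0$.
\end{proof}

On waves with phase $S$, the operator $R^\perp$ acts to leading order as multiplication by $i\nu$; compare \cite[Lemma 4.1]{IV15}.

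\begin{lemma}\label{symbol lemma}
For $b\in C_c^\infty(\R^2;\mathbb C)$, $\lambda\geq1$ and $t\in[0,\tau]$,
\[
\norm{R^\perp(be^{i\lambda S})-i\nu\,be^{i\lambda S}}{L^2}\leq C\lambda^{-1}\norm{b}{H^1}.
\]
\end{lemma}

\begin{proof}
Normalize $\norm{b}{H^1}=1$ and let $z=be^{i\lambda S}$. As $\nabla^2S$ is bounded, Taylor's formula gives
\[
\bigl|z(x+y/\lambda)-e^{iy\cdot\nabla S(x)}z(x)\bigr|
\leq|b(x+y/\lambda)-b(x)|+C\lambda^{-1}|y|^2|b(x)|.
\]
The right side has $L^2_x$ norm at most $C\lambda^{-1}(|y|+|y|^2)$. Any $\sigma\in C_c^\infty(\R^2)$ can be written as $\sigma(\xi)=\int\kappa(y)e^{iy\cdot\xi}\,dy$ with $\kappa$ a Schwartz function. Integrating against $\kappa$, we get
\begin{equation}\label{smooth symbol}
\sigma(D/\lambda)z=\int_{\R^2}\kappa(y)\,z(\cdot+y/\lambda)\,dy=\sigma(\nabla S)z+\cO(\lambda^{-1})\quad\text{in }L^2,
\end{equation}
with a constant depending on $\sigma$. Fix $\psi\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on the range of $\nabla S$. The operator $R^\perp=m(D/\lambda)$ is bounded on $L^2$. Using \eqref{smooth symbol} first with $\sigma=\psi$ and then with $\sigma=m\psi$, we obtain
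\[
R^\perp z=R^\perp\psi(D/\lambda)z+\cO(\lambda^{-1})=m(\nabla S)z+\cO(\lambda^{-1})=i\nu z+\cO(\lambda^{-1})\quad\text{in }L^2.\qedhere
\]
\end{proof}

\subsection{Tracking the Perturbation}
Fix a trigonometric polynomial with only positive frequencies, $f(y)=\sum_{n=1}^Jc_ne^{iny}$. For $N\geq1$ set
\begin{equation}\label{data}
v_N=N^{-k}\re\bigl[a\,f(NS)\bigr],\qquad
\theta_0^N=\bt_0+v_N(0)=\bt_0+N^{-k}\chi\re f(Nx_1).
\end{equation}
Then $\theta_0^N$ is smooth and $\supp\theta_0^N\subseteq\supp\bt_0$. The Leibniz rule for $s=0,3$ and interpolation give
\begin{equation}\label{Hs size}
\norm{v_N(0)}{H^s}\leq CN^{s-k},\qquad0\leq s\leq3.
\end{equation}

\begin{proposition}\label{tracking}
For large $N$, the solution $\theta^N$ with datum $\theta_0^N$ is smooth on $[0,\tau]$, and $w_N=\theta^N-\bt$ satisfies
\[
\sup_{0\leq t\leq\tau}\norm{w_N(t)-v_N(t)}{L^2}\leq CN^{-k-1/2}.
\]
\end{proposition}

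\begin{proof}
Since $k\geq3$, \eqref{Hs size} gives $\norm{v_N(0)}{H^{5/2}}\leq CN^{-1/2}$. By Lemma \ref{Hs lemma}, for large $N$ the solution is smooth on $[0,\tau]$ and $\norm{\nabla w_N}{L^\infty}\leq C\norm{w_N}{H^{5/2}}\leq CN^{-1/2}$. By \eqref{Hs size} and \eqref{L2 stability}, $\norm{w_N}{L^2}\leq CN^{-k}$. Thus \eqref{perturbation} yields
\[
\norm{\cL w_N}{L^2}\leq\norm{w_N}{L^2}\norm{\nabla w_N}{L^\infty}\leq CN^{-k-1/2}.
\]
Now apply Lemma \ref{symbol lemma} with $b=a(t)$ and $\lambda=nN$, for $1\leq n\leq J$. As $R^\perp$ commutes with taking real parts,
\begin{equation}\label{velocity}
R^\perp v_N=p\,\nu+\rho,\qquad p:=N^{-k}\re\bigl[ia\,f(NS)\bigr],\qquad\norm{\rho}{L^2}\leq CN^{-k-1}.
\end{equation}
By \eqref{transport}, $(\partial_t+\bu\cdot\nabla)v_N=-p\,\nu\cdot\nabla\bt$, and therefore
\begin{equation}\label{residual}
\cL v_N=\rho\cdot\nabla\bt.
\end{equation}
So $w_N-v_N$ vanishes at $t=0$ and $\norm{\cL(w_N-v_N)}{L^2}\leq CN^{-k-1/2}$. Lemma \ref{L2 lemma} finishes the proof.
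\end{proof}

\subsection{Choosing the Profile}

\begin{lemma}\label{profile lemma}
For $\beta>0$ and an integer $J\geq2$, let
\[
f(y)=2\beta\sum_{n=1}^J\Bigl(1-\frac nJ\Bigr)\frac{e^{iny}}{(in)^k},\qquad
h(y)=\frac2\pi\sum_{n=1}^J\Bigl(1-\frac nJ\Bigr)\frac{\sin ny}{n},
\]
and write $f^{(k)}=P+iQ$ with $P,Q$ real. Then
\[
\avg{|P|}\leq2\beta,\qquad|h|\leq1,\qquad\avg{Ph}=0,\qquad\avg{Qh}\geq\frac{2\beta}{\pi}(\log J-2).
\]
\end{lemma}

\begin{proof}
The Fej\'er kernel
\[
F_J(y)=1+2\sum_{n=1}^J\Bigl(1-\frac nJ\Bigr)\cos ny=\frac1J\Bigl|\sum_{n=1}^{J}e^{iny}\Bigr|^2
\]
is non-negative and has mean $1$. The first claim follows because $P=\beta(F_J-1)$. The second follows because $h$ is the Fej\'er mean of the sawtooth $\frac2\pi\sum_{n\geq1}\frac{\sin ny}{n}$, which equals $1-y/\pi$ on $(0,2\pi)$. The third holds because $Ph$ is odd. Finally,
\[
\avg{Qh}=\frac{2\beta}{\pi}\sum_{n=1}^J\frac1n\Bigl(1-\frac nJ\Bigr)^2
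\geq\frac{2\beta}{\pi}\sum_{n=1}^J\Bigl(\frac1n-\frac2J\Bigr)\geq\frac{2\beta}{\pi}(\log J-2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{inflation}}\label{conclusion}
By Lemma \ref{phase lemma}, $\mu_0=\min_{[\tau_0,\tau]}\mu$ is positive. By the chain rule and preservation of area, there is $K>0$, depending only on $\bt$, $\tau$ and $k$, such that
\begin{equation}\label{composition}
\norm{\chi}{L^\infty}\norm{\partial_1^k(g\circ X_t)}{L^1}\leq K\norm{g}{W^{k,1}},\qquad g\in C_c^\infty(\R^2),\quad0\leq t\leq\tau.
\end{equation}
Choose $\beta>0$ and then $J$ so that
\begin{equation}\label{choices}
2\beta\norm{\chi}{L^1}<\eps,\qquad\frac{2\beta}{\pi}(\log J-2)\,\mu_0>KM,
\end{equation}
and take $f$ and $h$ from Lemma \ref{profile lemma}. We show that $\theta_0=\theta_0^N$ works for all large $N$. We will use that, for $g$ Lipschitz with compact support and $\Pi$ continuous and $2\pi$-periodic,
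\begin{equation}\label{averaging}
\int_{\R^2}g(q)\,\Pi(Nq_1)\,dq=\avg{\Pi}\int_{\R^2}g\,dq+\cO\bigl(N^{-1}\norm{\partial_1g}{L^1}\bigr).
\end{equation}
This follows from one integration by parts, since $\Pi-\avg{\Pi}$ has a bounded primitive.

\medskip\noindent\textbf{Proof of \eqref{small}.}
Expand $\partial^\alpha v_N(0)$, $|\alpha|\leq k$, by the Leibniz rule. Every term is $\cO(N^{-1})$ in $L^1$, except the one in which $\partial_1^k$ falls entirely on $f(Nx_1)$. By \eqref{averaging},
\[
\norm{v_N(0)}{W^{k,1}}=\int_{\R^2}|\chi(x)|\,|P(Nx_1)|\,dx+\cO(N^{-1})\leq2\beta\norm{\chi}{L^1}+\cO(N^{-1}).
\]
Together with \eqref{Hs size} and \eqref{choices}, this gives \eqref{small} for large $N$.

\medskip\noindent\textbf{Proof of \eqref{large}.}
Fix $t\in[\tau_0,\tau]$. By \eqref{amplitude} and \eqref{data}, $v_N\circ X_t=N^{-k}\chi\re[e^{-i\gamma}f(Nq_1)]$. Hence, uniformly in $q$,
\begin{equation}\label{top derivative}
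\partial_1^k(v_N\circ X_t)=\chi\cos\gamma\;P(Nq_1)+\chi\sin\gamma\;Q(Nq_1)+\cO(N^{-1}).
\end{equation}
We test against
\[
\phi(q)=\chi(q)\sin\gamma(t,q)\,h(Nq_1).
\]
This function is supported in $\supp\chi$ and satisfies $|\phi|\leq\norm{\chi}{L^\infty}$ and $|\partial_1^k\phi|\leq CN^k$. Integration by parts and Proposition \ref{tracking} give
\begin{equation}\label{pairing}
\Bigl|\int_{\R^2}\phi\,\partial_1^k\bigl[(w_N-v_N)\circ X_t\bigr]\,dq\Bigr|
\leq\norm{\partial_1^k\phi}{L^2}\norm{w_N-v_N}{L^2}\leq CN^{-1/2}.
\end{equation}
Combining \eqref{composition} with \eqref{top derivative} and \eqref{pairing}, and then using \eqref{averaging} and $\avg{Ph}=0$, we find
\begin{align*}
K\norm{w_N(t)}{W^{k,1}}&\geq\int_{\R^2}\phi\,\partial_1^k(w_N\circ X_t)\,dq\\
&=\int_{\R^2}\chi^2\Bigl[\sin\gamma\cos\gamma\,(Ph)(Nq_1)+\sin^2\gamma\,(Qh)(Nq_1)\Bigr]dq+\cO(N^{-1/2})\\
&=\mu(t)\avg{Qh}+\cO(N^{-1/2}).
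\end{align*}
The error is uniform in $t$, and $\mu(t)\avg{Qh}\geq\mu_0\avg{Qh}>KM$ by \eqref{choices}. So \eqref{large} holds for large $N$.\qed

\section{Proof of Theorem \ref{blowup}: Instantaneous Blow-Up}\label{sec blowup}
We use the classical method of condensation of singularities. Let $Y$ be the closure of $C_c^\infty(B_L)$ in the Banach space $W^{k,1}\cap H^{5/2}$, normed as in \eqref{small}. Its elements are supported in $\overline{B_L}$. Take $\delta$ from Lemma \ref{Hs lemma} with $\tau=T$, and let $\mathcal G$ be the open ball in $Y$ with center $\bt_0$ and radius $\min\{\eps,\delta\}$. Every $\theta_0\in\mathcal G$ has a solution $\theta\in C([0,T];H^{5/2})$. By \eqref{L2 stability}, this solution is unique in $L^\infty([0,T];H^2)$, and $(\theta_0,t)\mapsto\theta(t)$ is continuous from $\mathcal G\times[0,T]$ to $L^2$.

For $g\in L^2$ define
\[
\mathcal N(g)=\sum_{|\alpha|\leq k}\sup\Bigl\{\int_{\R^2}g\,\partial^\alpha\phi\,dx:\ \phi\in C_c^\infty(\R^2),\ |\phi|\leq1\Bigr\}\in[0,\infty].
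\]
Each summand is a supremum of continuous functionals, so $\mathcal N$ is lower semicontinuous on $L^2$. If $g\in W^{k,1}$, then $\mathcal N(g)=\norm{g}{W^{k,1}}$. For $n\geq1$ let
\[
\mathcal E_n=\bigl\{\theta_0\in\mathcal G:\ \mathcal N(\theta(t))\leq n\text{ for some }t\in[T/n,T]\bigr\}.
\]
By lower semicontinuity and the compactness of $[T/n,T]$, this set is closed in $\mathcal G$.

It also has empty interior. Indeed, any non-empty open set $\mathcal V\subseteq\mathcal G$ contains a non-zero $g_0\in C_c^\infty(B_L)$. Its solution $g$ is smooth on $[0,T]$ and supported in a fixed ball, so $A=\sup_{[0,T]}\norm{g(t)}{W^{k,1}}$ is finite. Apply Theorem \ref{inflation} to the background $g$ with $\tau=T$, $\tau_0=T/n$ and $M=n+A$. It gives a datum $\theta_0\in\mathcal V\cap C_c^\infty(B_L)$ whose solution satisfies $\mathcal N(\theta(t))=\norm{\theta(t)}{W^{k,1}}>n$ throughout $[T/n,T]$. Thus $\mathcal V\not\subseteq\mathcal E_n$.

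By Baire's theorem, $\mathcal G\setminus\bigcup_n\mathcal E_n$ is dense in $\mathcal G$. For any $\theta_0$ in this set and any $t\in(0,T]$, we have $\mathcal N(\theta(t))>n$ for all $n\geq T/t$. Hence $\theta(t)\notin W^{k,1}$.\qed

\appendix

\section{Energy Estimates}\label{energy}
We use the classical local theory in the following form; see \cite{CMT94,Cha03}. If $s>2$ and $\theta_0\in H^s(\R^2)$, then \eqref{SQG} has a unique maximal solution $\theta\in C([0,T^*);H^s)$, and
\begin{equation}\label{continuation}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\bigl(\norm{\nabla\theta(t)}{L^\infty}+\norm{\nabla u(t)}{L^\infty}\bigr)=\infty.
\end{equation}
The $H^{5/2}$ norm controls both terms. In particular, a solution with datum in $C_c^\infty$ is smooth for as long as it exists in $H^{5/2}$.

\begin{lemma}\label{L2 lemma}
Let $U,G$ be bounded vector fields on $[0,\tau]\times\R^2$ with $\nabla\cdot U=0$. Suppose that $z\in L^\infty([0,\tau];H^1)$ solves $\partial_tz+U\cdot\nabla z+R^\perp z\cdot G=E$, where $E\in L^\infty([0,\tau];L^2)$. Then
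\[
\sup_{0\leq t\leq\tau}\norm{z(t)}{L^2}\leq e^{\tau\norm{G}{L^\infty}}\Bigl(\norm{z(0)}{L^2}+\int_0^\tau\norm{E(t)}{L^2}\,dt\Bigr).
\]
In particular, any two solutions $\theta\in C([0,\tau];H^{5/2})$ and $\tilde\theta\in L^\infty([0,\tau];H^2)$ of \eqref{SQG} satisfy
\begin{equation}\label{L2 stability}
\sup_{0\leq t\leq\tau}\norm{\tilde\theta(t)-\theta(t)}{L^2}\leq e^{\tau\norm{\nabla\theta}{L^\infty_{t,x}}}\norm{\tilde\theta_0-\theta_0}{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Every term of the equation lies in $L^\infty([0,\tau];L^2)$, so we may take the inner product with $z$. The transport term drops out, $\norm{R^\perp z}{L^2}=\norm{z}{L^2}$, and Gr\"onwall's lemma gives the estimate. For \eqref{L2 stability}, take $z=\tilde\theta-\theta$, $U=R^\perp\tilde\theta$, $G=\nabla\theta$ and $E=0$.
\end{proof}

\begin{lemma}\label{Hs lemma}
Let $\bt$ be a smooth solution on $[0,\tau]$. There are $\delta,C>0$ such that, whenever $\norm{\theta_0-\bt_0}{H^{5/2}}<\delta$, the solution $\theta$ exists in $C([0,\tau];H^{5/2})$ and
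\[
\sup_{0\leq t\leq\tau}\norm{\theta(t)-\bt(t)}{H^{5/2}}\leq C\norm{\theta_0-\bt_0}{H^{5/2}}.
\]
\end{lemma}

\begin{proof}
Let $w=\theta-\bt$, $\Lambda=(1-\Delta)^{5/4}$ and $Z(t)=\norm{\Lambda w(t)}{L^2}$. By \eqref{perturbation},
\[
(\partial_t+u\cdot\nabla)\Lambda w=-[\Lambda,u\cdot\nabla]w-\Lambda(R^\perp w\cdot\nabla\bt),\qquad u=\bu+R^\perp w.
\]
The Kato--Ponce estimate \cite{KP88} states that
\[
\norm{[\Lambda,u\cdot\nabla]w}{L^2}\leq C\bigl(\norm{\nabla u}{L^\infty}\norm{w}{H^{5/2}}+\norm{u}{H^{5/2}}\norm{\nabla w}{L^\infty}\bigr).
\]
Since $H^{5/2}$ is an algebra and embeds in $W^{1,\infty}$, the right side of the equation has $L^2$ norm at most $C_0(1+Z)Z$, with $C_0$ depending only on $\bt$. The field $u$ is Lipschitz and divergence free, so integrating along its flow gives
\[
Z(t)\leq Z(0)+C_0\int_0^t(1+Z)Z\,ds.
\]
Hence $Z(t)\leq e^{2C_0\tau}Z(0)$ for as long as $Z\leq1$ and $t\leq\tau$. If $\delta=\frac12e^{-2C_0\tau}$, then $Z$ cannot reach $1$, and \eqref{continuation} gives $T^*>\tau$.
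\end{proof}

\section{Norm Inflation for $k=1,2$}\label{lowk}
For $k\leq2$ the wave train is no longer small in $H^{5/2}$. We use instead that its velocity is nearly tangent to its wave fronts, so that it barely advects itself.

\begin{theorem}
Theorem \ref{inflation} holds for $k=1,2$ if the $H^{5/2}$ term is removed from \eqref{small}.
\end{theorem}

\begin{proof}
Keep the notation of Section \ref{sec inflation}. It suffices to show that, for large $N$, the solution $\theta^N$ is smooth on $[0,\tau]$ and
\begin{equation}\label{L4 error}
\sup_{0\leq t\leq\tau}\norm{w_N(t)-v_N(t)}{L^4}\leq CN^{-k-1}.
\end{equation}
Indeed, H\"older's inequality then bounds the left side of \eqref{pairing} by $CN^{-1}$, and the rest of Section \ref{conclusion} is unchanged.

Put $\norm{g}{(j)}=\sum_{|\alpha|\leq j}N^{-|\alpha|}\norm{\partial^\alpha g}{L^4}$. The Riesz transforms are bounded on $L^4$, hence in these norms, uniformly in $N$. Rescaling the embedding $W^{1,4}\subset L^\infty$ gives
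\begin{equation}\label{scaled Sobolev}
\norm{\partial^\alpha g}{L^\infty}\leq CN^{|\alpha|+1/2}\norm{g}{(|\alpha|+1)}.
\end{equation}

\noindent\textbf{The approximate solution.}
Lemma \ref{symbol lemma} holds, with the same proof, when $L^2$ and $H^1$ are replaced by $L^4$ and $W^{1,4}$. For $1\leq n\leq J$ we have $N^{-|\alpha|}\partial^\alpha(ae^{inNS})=b\,e^{inNS}$ with $b$ bounded in $W^{1,4}$, uniformly in $N$ and $t$. Since $R^\perp$ commutes with $\partial^\alpha$, it follows that in $L^4$,
\begin{align*}
N^{-|\alpha|}\partial^\alpha R^\perp(ae^{inNS})&=i\nu\,N^{-|\alpha|}\partial^\alpha(ae^{inNS})+\cO(N^{-1})\\
&=N^{-|\alpha|}\partial^\alpha(i\nu\,ae^{inNS})+\cO(N^{-1}).
\end{align*}
Thus the remainder in \eqref{velocity} satisfies $\norm{\rho}{(4)}\leq CN^{-k-1}$. Let $\Theta=\bt+v_N$ and $V=R^\perp\Theta=\bu+p\nu+\rho$. By \eqref{scaled Sobolev} and $k\geq1$,
\begin{equation}\label{coefficients}
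\norm{\partial^\alpha\Theta}{L^\infty}+\norm{\partial^\alpha V}{L^\infty}\leq CN^{|\alpha|-1},\qquad1\leq|\alpha|\leq3.
\end{equation}
By \eqref{residual} and the identity $\nu\cdot\nabla S=0$, the residual $E=\partial_t\Theta+V\cdot\nabla\Theta$ equals
\[
\cL v_N+R^\perp v_N\cdot\nabla v_N=\rho\cdot\nabla\Theta+N^{-k}p\,\re\bigl[f(NS)\,\nu\cdot\nabla a\bigr].
\]
Hence $\norm{E}{(2)}\leq C(N^{-k-1}+N^{-2k})\leq CN^{-k-1}$.

\medskip\noindent\textbf{The error.}
While $\theta^N$ is smooth, $z=\theta^N-\Theta=w_N-v_N$ solves
\[
\partial_tz+(V+R^\perp z)\cdot\nabla z=-R^\perp z\cdot\nabla\Theta-E,\qquad z(0)=0.
\]
Let $Z(t)=\norm{z(t)}{(2)}$ and apply $N^{-|\alpha|}\partial^\alpha$ with $|\alpha|\leq2$. By \eqref{coefficients} and the Leibniz rule, the term $R^\perp z\cdot\nabla\Theta$ and the commutator with $V\cdot\nabla$ contribute at most $CZ$ in $L^4$. Each term of $[\partial^\alpha,R^\perp z\cdot\nabla]z$ is a first derivative of one of $z$, $R^\perp z$ times a derivative of order $|\alpha|$ of the other. By \eqref{scaled Sobolev}, these terms contribute at most $CN^{3/2}Z^2$. Integrating along the flow of $V+R^\perp z$ gives
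\[
Z(t)\leq C\int_0^t\bigl(Z+N^{3/2}Z^2+N^{-k-1}\bigr)\,ds.
\]
For as long as $Z\leq N^{-3/2}$, Gr\"onwall's lemma yields $Z\leq CN^{-k-1}$. For large $N$ this is less than $\frac12N^{-3/2}$, so the bound persists. By \eqref{scaled Sobolev} and \eqref{coefficients}, $\nabla\theta^N$ and $\nabla R^\perp\theta^N$ then stay bounded. So $\theta^N$ is smooth on $[0,\tau]$ by \eqref{continuation}, and \eqref{L4 error} holds.
\end{proof}

\end{document}
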